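\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\Ql{{\mathbb Q}_\ell}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\ov{\overline}
\def\eps{\varepsilon}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\title{On the diameter of Chung's graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} Cayley graphs, diameter, split polynomials,
arithmetic progressions in $\F_q[X]$.

\textbf{Classification:} 11T06, 11T55, 05C12, 14F20.}}

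\begin{abstract}
Let $\alpha$ generate $\F_{q^n}$ over $\F_q$. How many factors $\alpha-a$, with
$a\in\F_q$, are needed to write every element of $\F_{q^n}^*$? This number is the
diameter of a graph introduced by Chung. By a theorem of Katz from 1990 it is
$n+1$ or $n+2$ when $q$ is large. We show that the choice is governed by the
parity of $n$. If $n$ is odd and $n+1$ is not a power of $2$, the diameter is
$n+1$ for every $\alpha$. If $n\ge6$ is even and $q$ is prime to $6$, it is $n+2$
for most $\alpha$. We also lower Cohen's threshold for the theorem of Katz to
about its square root. For this we count polynomials of degree $m$ in a
progression to a squarefree modulus of degree $n$, with an error term
$O_m(q^{(m-n)/2})$ whenever $m-n$ is even. This exponent is optimal, and saves a
factor $\sqrt q$ over a theorem of Sawin.
\end{abstract}

\section{Introduction}

Finite fields are a convenient source of explicit sparse graphs in which any two
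vertices are joined by a short path. One of the simplest examples is due to Chung
\cite{Ch}. Let $q$ be a power of a prime $p$, let $n\ge2$, and let $\cI_n$ be the
set of monic irreducible polynomials of degree $n$ in $\F_q[X]$. Take $f\in\cI_n$
and a root $\alpha$ of $f$. Chung's directed graph has vertex set $\F_{q^n}^*$,
with an edge from $\beta$ to $\beta(\alpha-a)$ for each $a\in\F_q$.

\begin{definition}
The diameter $D(f)$ is the least integer $m$ such that every element of
$\F_{q^n}^*$ is a product of at most $m$ factors $\alpha-a$ with $a\in\F_q$. If
there is no such integer, $D(f)=\infty$.
\end{definition}

Weil's bound for character sums in one variable gives, for $q>(n-1)^2$,
\begin{equation}\label{chung}
D(f)\le 2n+1+\frac{4n\log(n-1)}{\log q-2\log(n-1)}
\end{equation}
(see \cite{Ch}, \cite{Wa}, \cite{LWWZ}). Shparlinski \cite{Sh} refined this
inequality, but the method does not go below $2n$. Katz \cite{Ka} applied the
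Lang--Weil estimate to a surface and proved that $D(f)\le n+2$ when $q$ is large
in terms of $n$. Cohen \cite{Co} then showed that
\begin{equation}\label{cohen}
q\ge \big(n\,(n+2)!\big)^2
\end{equation}
is large enough. In the other direction, the number of products of at most $n$
factors does not exceed $\binom{q+n}{n}\le q^{n-2}\binom{q+2}2$, which is less
than $q^n-1$ for $q\ge5$. For large $q$ we therefore have
$$D(f)=n+1\qquad\hbox{or}\qquad D(f)=n+2 .$$

To our knowledge it has remained undecided which value is the right one. On
average an element has about $q$ ordered representations with $n+1$ factors, so
one might expect the answer $n+1$. Our main result shows that this expectation is
correct for odd $n\ge5$ and wrong for even $n$.

\begin{theorem}\label{main}
(i) Let $n\ge5$ be odd and $q>\big((n+1)\,(n+1)!\big)^2$. If $n+1$ is not a power
of $2$, then $D(f)=n+1$ for every $f\in\cI_n$. If $n+1$ is a power of $2$ and
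$p>n+1$, then $D(f)=n+1$ for all but a proportion $O_n(1/q)$ of the $f\in\cI_n$.

(ii) Let $n$ be even and $p\ge5$. The proportion of the $f\in\cI_n$ with
$D(f)=n+2$ is at least
$$
\begin{array}{ll}
\displaystyle 1-\frac1n-O_n\Big(\frac1q\Big)&\hbox{if } q\equiv1 \pmod 3,\\[3mm]
\displaystyle 1-\frac1n-\frac{n}{(n-2)!}-O_n\Big(\frac1q\Big)\quad
&\hbox{if } q\equiv2\pmod 3.
\end{array}
$$

(iii) If $n=3$ and $p\ge3$, this proportion is at least $2/3-O(1/q)$.
\end{theorem}

In particular the bound of Katz is best possible for every even $n$ and for
$n=3$. In these cases we write down an element which needs $n+2$ factors. For
$n=3$ it is $f'(\alpha)^2$. For even $n$ it comes from a rational function with
denominator $f$ whose derivative is a square. Part (i) uses M\"uller's list of the
primitive groups containing a cycle with one fixed point, and hence the
classification of finite simple groups.

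Some cases are left out. We do not treat even $n$ in characteristic $2$ or $3$.
The second bound in (ii) is empty for $n=2$ and $n=4$, and for even $n$ we do not
determine the exact proportion.

The next result weakens the condition \eqref{cohen} for every $n\ge2$, roughly to
its square root. For $m>n$ and $d=m-n$ put
$$C(m,n)=\frac{2\,m!}{d!}\Big((n-1)^d+4d\,(3n+3)^{d-1}\Big).$$

\begin{theorem}\label{threshold}
Let $f\in\cI_n$. We have $D(f)\le n+2$ as soon as
$$q\ge (n^2+22n+25)\,(n+2)!\,.$$
More generally, $D(f)\le m$ if $q^{\lfloor (m-n)/2\rfloor}\ge C(m,n)$.
\end{theorem}

A product of $m$ factors equal to $\beta$ is a split polynomial of degree $m$ in a
given class modulo $f$. Theorem \ref{threshold} thus follows from an estimate for
polynomials in progressions, and we prove it for all factorization types. Fix
positive integers $m_1,\ldots,m_\nu$ with sum $m$. For an invertible class
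$\beta$ modulo $f$ put
$$S(\beta)=\sum_{g_1\cdots g_\nu\equiv\beta \bmod f}
\Lambda(g_1)\cdots\Lambda(g_\nu),$$
where $g_i$ runs over the monic polynomials of degree $m_i$ and $\Lambda$ is the
von Mangoldt function. For $\nu=1$ this sum counts primes, and for $\nu=m$ it
counts products of linear factors. Let $\ov S$ be its mean over the invertible
classes.

\begin{theorem}\label{sums}
Let $f\in\F_q[X]$ be squarefree of degree $n\ge2$, and let $m>n$. For every
invertible class $\beta$,
$$|S(\beta)-\ov S|\le C(m,n)\,q^{\lceil (m-n)/2\rceil}.$$
\end{theorem}

The closest earlier result is due to Sawin \cite{Sa}, who obtained the exponent
$(m-n+1)/2$. As he points out, this is larger by $1/2$ than the exponent of the
root mean square error, computed for primes by Keating and Rudnick \cite{KR}.
Theorem \ref{sums} closes the gap when $m-n$ is even, and the exponent is then
optimal. When $m-n$ is odd we only recover Sawin's exponent. We shall see in
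Section 4 that it cannot be lowered for $m-n=1$, and we do not settle the other
odd values. For primes Sawin's constants are much smaller than ours, so his bound
is the better one when $q$ is fixed.

Taking $m-n$ slightly larger than $2n/(c-2)$ in Theorem \ref{threshold} gives
$D(f)\le(c/(c-2)+o(1))\,n$ for $q\ge n^c$, $c>2$ and $n\to\infty$. This is half
of \eqref{chung}. It can also be deduced from \cite{Sa}, whereas the first
assertion of Theorem \ref{threshold} needs the new exponent.

Theorem \ref{sums} is proved in Section 2. We take from \cite{Sa} the idea of a
compactification whose local structure at infinity does not depend on $\beta$.
The new point is that, by Artin's vanishing theorem, all the cohomology above the
middle degree comes from this boundary, and the boundary produces only even
weights. Sections 3 and 4 contain the proof of Theorem \ref{main}.

Throughout, $\alpha_1,\ldots,\alpha_n$ are the roots of $f$. A polynomial
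\emph{splits} if it is a product of linear factors over $\F_q$, repetitions being
allowed. Cohomology is taken over an algebraically closed field, with
coefficients in $\Ql$, $\ell\ne p$.

\section{Estimates for sums over squarefree progressions}

\subsection{Reduction of Theorems \ref{threshold} and \ref{sums} to two
propositions}

Let $k$ be an algebraically closed field in which $\ell$ is invertible, and let
$\alpha_1,\ldots,\alpha_n\in k$ be distinct. Put $\alpha_0=\infty$,
$U=\PP^1\setminus\{\alpha_0,\ldots,\alpha_n\}$ and $T=\Gm^n$. We consider the map
$$\pi:U^m\to T,\qquad
(a_1,\ldots,a_m)\mapsto\Big(\prod_{j=1}^m(\alpha_i-a_j)\Big)_{1\le i\le n}$$
and its fibres $V_\beta$. The monic polynomials of degree $m$ with value
$\beta_i$ at each $\alpha_i$ form an affine space of dimension $d=m-n$, and
$V_\beta$ is its inverse image under the finite flat map
$a\mapsto\prod_j(X-a_j)$. Hence $V_\beta$ is an affine complete intersection of
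pure dimension $d$.

We speak of the \emph{arithmetic case} when $k=\ov\F_q$ and the $\alpha_i$ are
the roots of a squarefree $f\in\F_q[X]$. Then $U$, $T$ and $\pi$ have models over
$\F_q$ with $T(\F_q)=(\F_q[X]/f)^*$. Let $\sigma$ be a permutation of the $a_j$
with cycles of lengths $m_1,\ldots,m_\nu$. Since $\Lambda(g)$ is the number of
elements of $\F_{q^{\deg g}}$ with characteristic polynomial $g$, the sum
$S(\beta)$ counts the fixed points of $\sigma\Fr$ on $V_\beta$, where $\Fr$ is the
Frobenius map. Now $\sigma\Fr$ is the Frobenius map of a twist of $V_\beta$, so
the trace formula gives
\begin{equation}\label{trace}
S(\beta)=\sum_i(-1)^i\tr\big(\sigma\Fr\mid H^i_c(V_\beta)\big).
\end{equation}

We call a sheaf on $T$ \emph{unipotent} if, over $k$, it is a successive extension
of constant sheaves. Such sheaves are lisse, and they are stable under kernels,
cokernels and extensions. Put
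$$E=\frac{m!}{d!}(n-1)^d,\qquad L=\frac{2\,m!}{(d-1)!}(3n+3)^{d-1},$$
so that $C(m,n)=2E+4L$.

\begin{proposition}\label{upper}
(a) For every $\beta$ we have $\sum_{i>d}\dim H^i_c(V_\beta)\le L$.

(b) For $i\ge d+2$ the sheaf $R^i\pi_!\Ql$ is unipotent.

(c) In the arithmetic case, for $\beta\in T(\F_q)$ and $i>d$, each eigenvalue of
$\Fr$ on $H^i_c(V_\beta)$ is a root of unity times an integral power of $q$.
\end{proposition}

\begin{proposition}\label{middle}
Let $k=\ov\F_q$. For every $\beta$ we have $H^i_c(V_\beta)=0$ for $i<d$, and
$\dim H^d_c(V_\beta)\le E+L$.
\end{proposition}

We first deduce the two theorems. For $i\ge d+2$, filter $R^i\pi_!\Ql$ by taking
successive invariants under the geometric fundamental group of $T$. This
filtration is defined over $\F_q$ and is stable under $\sigma$. By (b) it is
exhaustive, and its graded pieces are geometrically constant. The terms
$i\ge d+2$ of \eqref{trace} therefore have a sum $S_0$ which does not depend on
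$\beta\in T(\F_q)$.

By Deligne's theorem \cite{De}, the eigenvalues on $H^i_c$ have absolute value at
most $q^{i/2}$. For $i=d+1$, assertion (c) lowers this to
$q^{\lfloor(d+1)/2\rfloor}=q^{\lceil d/2\rceil}$. Since $\sigma$ has finite order
and commutes with $\Fr$, we get
$$|S(\beta)-S_0|\le (E+L)\,q^{d/2}+L\,q^{\lceil d/2\rceil}.$$
The same bound holds for $|\ov S-S_0|$ by averaging, and Theorem \ref{sums}
follows.

If $f$ is irreducible and $\nu=m$, then $\ov S=q^m/(q^n-1)>q^d$. Hence
$S(\beta)>0$ for all $\beta$ when $q^{\lfloor d/2\rfloor}\ge C(m,n)$. As
$C(n+2,n)=(n^2+22n+25)\,(n+2)!$, this proves Theorem \ref{threshold}.

\subsection{The cohomology above the middle degree}

Here we prove Proposition \ref{upper}. Write $a_j=x_j/z_j$ in homogeneous
coordinates, and put
$$P_0=\prod_jz_j,\qquad P_i=\prod_j(\alpha_iz_j-x_j)\quad(1\le i\le n).$$
Let $W\subset(\PP^1)^m\times T$ be defined by the $n$ equations
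$P_i=\beta_iP_0$. It is proper over $T$. The open subset $P_0\ne0$ is the graph
of $\pi$, which gives an open immersion $\jmath:U^m\to W$. Its complement is
$B\times T$, where $B$ is the set of $a\in(\PP^1)^m$ whose coordinates include
each of $\alpha_0,\ldots,\alpha_n$.

We stratify $B$ by the maps $\tau:\{1,\ldots,m\}\to\{0,\ldots,n,*\}$ whose image
contains $0,\ldots,n$. The stratum $B_\tau$ is defined by $a_j=\alpha_{\tau(j)}$
if $\tau(j)\ne*$, and $a_j\in U$ if $\tau(j)=*$. Thus $B_\tau\simeq U^u$, where
$u=|\tau^{-1}(*)|\le d-1$.

\medskip

$\bullet$ \emph{The local model.} Near $B_\tau$ we use the coordinates
$$w_j=\left\{\begin{array}{ll}
\alpha_{\tau(j)}-a_j&\hbox{if }1\le\tau(j)\le n,\\
1/a_j&\hbox{if }\tau(j)=0,\\
a_j&\hbox{if }\tau(j)=*.\end{array}\right.$$
Put $\mu_i(w)=\prod_{\tau(j)=i}w_j$ for $0\le i\le n$. The equations of $W$ become
$e_i\,\mu_i(w)=\beta_i\,\mu_0(w)$, where the functions $e_i$ are invertible near
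$B_\tau$. For each $i\ge1$ choose one index $j$ with $\tau(j)=i$ and put
$w'_j=\beta_i^{-1}e_iw_j$. Put $w'_j=w_j$ for the other indices. The map
$(w',\beta)$ to $\A^m\times T$ is \'etale along $B_\tau\times T$, because the
modified coordinates vanish there. In a neighbourhood of $B_\tau\times T$, the
pair $(W,U^m)$ is the inverse image under this map of
\begin{equation}\label{model}
(Z_\tau,Z_\tau^\circ)\times\A^u\times T,
\end{equation}
where
$$Z_\tau=\{\mu_0=\mu_1=\cdots=\mu_n\}\subset\A^{m-u},\qquad
Z_\tau^\circ=Z_\tau\cap\Gm^{m-u}.$$
Solving for the $n$ chosen coordinates, we see that
$Z_\tau^\circ\simeq\Gm^{d-u}$. The stratum $B_\tau\times T$ lies over the origin
of $Z_\tau$.

Give the coordinates positive weights for which all the $\mu_i$ have the same
weight. This defines an action of $\Gm$ which preserves $Z_\tau^\circ$ and
contracts $Z_\tau$ to the origin. For an equivariant complex on such a cone, the
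stalk at the origin equals the global cohomology (\cite{Sp}; see also \cite{DL},
where this is used for toric varieties). So the direct image of $\Ql$ from
$Z_\tau^\circ$ to $Z_\tau$ has stalk $H^*(\Gm^{d-u})$ at the origin. By smooth
base change applied to \eqref{model}, we obtain two facts:

\smallskip
(1) the restriction of $R^b\jmath_*\Ql$ to $B_\tau\times T$ is the constant sheaf
$H^b(\Gm^{d-u})$;

(2) the formation of $R\jmath_*\Ql$ commutes with restriction to the fibres of
$W\to T$.

\medskip

$\bullet$ \emph{The contribution of the boundary.} Let $\cL^i$ be the $i$-th
direct image, under $B\times T\to T$, of the restriction of $R\jmath_*\Ql$ to
$B\times T$. We filter this restriction by its cohomology sheaves and by the
strata. By (1), the $\cL^i$ are obtained through finitely many long exact
sequences from the constant sheaves
\begin{equation}\label{pieces}
H^a_c(U^u)\otimes H^b(\Gm^{d-u}),
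\end{equation}
one for each triple $(\tau,a,b)$. Hence they are unipotent.

The spaces $H^*_c(U)$ and $H^*(\Gm)$ have dimensions $n+1$ and $2$. The total
rank of the $\cL^i$ is therefore at most $\sum_\tau(n+1)^u2^{d-u}$. To bound this
sum, choose one preimage under $\tau$ for each of $0,\ldots,n$. There are
$m!/(d-1)!$ choices. Each of the other $d-1$ indices is sent either to $*$, which
contributes a factor $n+1$, or to one of $n+1$ values, each of which contributes
a factor $2$. One more factor $2$ remains. Thus
$$\sum_i\operatorname{rank}\cL^i\le\frac{2\,m!}{(d-1)!}(3n+3)^{d-1}=L .$$

By (2) and proper base change, the triangle formed by $\jmath_!\Ql$,
$R\jmath_*\Ql$ and the restriction of the latter to $B\times T$ gives an exact
sequence of sheaves on $T$ whose stalk at $\beta$ is
$$H^{i-1}(V_\beta)\to\cL^{i-1}_\beta\to H^i_c(V_\beta)\to H^i(V_\beta).$$
Since $V_\beta$ is affine of dimension $d$, Artin's theorem \cite[XIV]{SGA4}
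gives $H^i(V_\beta)=0$ for $i>d$. The map $\cL^{i-1}\to R^i\pi_!\Ql$ is therefore
surjective for $i=d+1$ and bijective for $i\ge d+2$. This proves (a) and (b).

In the arithmetic case the whole construction is defined over a splitting field
$\F_Q$ of $f$. The Frobenius of $\F_Q$ has only the eigenvalues $1$ and $Q$ on
$H^*_c(U)$ and on $H^*(\Gm)$. Its eigenvalues on \eqref{pieces}, and hence on
$H^i_c(V_\beta)$ for $i>d$, are integral powers of $Q$. This proves (c).

\subsection{Bound for the middle Betti number}

We prove Proposition \ref{middle} by lifting to characteristic zero. By
\eqref{model}, $V_\beta$ is smooth in a neighbourhood of the boundary. Its
singular locus is thus both affine and projective, and so it is finite.

Let $R$ be the ring of Witt vectors of $\ov\F_q$. We identify an algebraic closure
of its fraction field with $\C$, and lift the $\alpha_i$ to $R$. In
characteristic zero $\pi$ is smooth over a dense open subset of $T$. The lifts of
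$\beta$ are Zariski dense, so we may choose one in this subset. We obtain a flat
complete intersection $V_R$ over $R$, with special fibre $V_\beta$ and smooth
geometric generic fibre $V_\C$. We compactify it by the same equations as before.

The local model $(Z_\tau,Z^\circ_\tau)\times\A^u$ remains valid over $R$. The
closure of the torus $Z_\tau^\circ$ has a toric resolution over $\Z$, whose
boundary is a divisor with relative normal crossings. On this resolution the
extension by zero of $\Ql$ has no vanishing cycles \cite[XIII, 2.1.11]{SGA7}. By
proper direct image, the same holds on $Z_\tau$. The vanishing cycles of
$\jmath_!\Ql$ are therefore supported on the singular points of $V_\beta$. For a
flat complete intersection of relative dimension $d$ with isolated singularities,
the vanishing cycles lie in degree $d$ \cite[Corollaire 2.10]{Il}. Consequently
$$H^i_c(V_\beta)\hookrightarrow H^i_c(V_\C)\qquad(i\le d).$$
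As $V_\C$ is smooth and affine, the right-hand side vanishes for $i<d$. By
Proposition \ref{upper}(a) over $\C$, it has dimension at most $|\chi(V_\C)|+L$
for $i=d$. It remains to show that $|\chi(V_\C)|\le E$.

We use the following theorem of Huh \cite[Theorem 1]{Hu}. On a smooth closed
subvariety $V$ of dimension $d$ of a complex torus with coordinates $y_r$, the
form $\sum_r v_r\,dy_r/y_r$ has exactly $(-1)^d\chi(V)$ zeros when the $v_r$ are
general. We apply it to the components of $V_\C$, embedded by the $mn$ functions
$\alpha_i-a_j$. Since $\pi$ is smooth along $V_\C$, a point $a\in V_\C$ is a zero
if and only if there is $\lambda\in\C^n$, necessarily unique, with
$$\sum_{i=1}^n\frac{v_{ij}-\lambda_i}{\alpha_i-a_j}=0\qquad(1\le j\le m).$$
After clearing denominators, the $j$-th equation has degree at most $n-1$ in
$a_j$ and degree $1$ in $\lambda$. The $n$ equations of $V_\C$ have degree $1$ in
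each $a_j$. By B\'ezout's theorem on $(\PP^1)^m\times\PP^n$, the number of
isolated solutions $(a,\lambda)$ is at most the coefficient of
$\xi_0^n\xi_1\cdots\xi_m$ in
$$(\xi_1+\cdots+\xi_m)^n\prod_{j=1}^m\big(\xi_0+(n-1)\xi_j\big).$$
This coefficient is $\binom mn\,n!\,(n-1)^d=E$, and Proposition \ref{middle} is
proved.

\section{The diameter when $n\ge5$ is odd}

We begin with remarks which hold for every $n\ge2$. Let $f\in\cI_n$,
$\beta\in\F_{q^n}^*$ and $N=n+1$. Choose a monic $g\in\F_q[X]$ of degree $N$ with
$g(\alpha)=\beta$, and put
$$\varphi=g/f,\qquad F_t=g-tf .$$
Then $\beta$ is a product of exactly $N$ factors if and only if $F_\lambda$
splits for some $\lambda\in\F_q$.

The function $\varphi$ has degree $N$ and simple poles, so $F_t$ is irreducible
and separable over $\ov\F_q(t)$. Let $A$ and $G$ be its Galois groups over
$\F_q(t)$ and $\ov\F_q(t)$. The place $t=\infty$ is unramified, and the two
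places of $\F_q(X)$ above it have degrees $1$ and $n$. Its Frobenius element is
therefore an $n$-cycle. It follows that $A$ is doubly transitive. Since
$t=\infty$ has degree one, this element generates $A/G$, so that
\begin{equation}\label{quotient}
A/G\ \hbox{ is cyclic of order dividing } n .
\end{equation}

\begin{lemma}\label{regular}
If $A=G$ and $q>(N\cdot N!)^2$, then $\beta$ is a product of $N$ factors.
\end{lemma}

\begin{proof}
Take $m=N$ in Section 2. The curve $V_\beta$ is finite and flat over the $t$-line,
and the function field of each of its components over $\F_q$ is a splitting field
of $F_t$. Since $A=G$, these components are geometrically irreducible. The trace
of $\Fr$ on $H^2_c(V_\beta)$ is thus at least $q$. Here $E+L=N\cdot N!$, so
Proposition \ref{middle} gives $|V_\beta(\F_q)|\ge q-N\cdot N!\,\sqrt q>0$.
\end{proof}

We need the following classification.

\begin{theorem}[M\"uller; see {\cite[Theorem 1.2]{Jo}}]\label{muller}
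Let $A$ be a primitive group of degree $N\ge 3$ which contains an $(N-1)$-cycle
and does not contain the alternating group. Then one of the following holds:

(a) $AGL_s(r)\le A\le A\Gamma L_s(r)$, where $N=r^s$ and $r$ is a prime power;

(b) $A=PSL_2(r)$ or $PGL_2(r)$, where $N=r+1$ and $r\ge5$ is prime;

(c) $A=M_{11}$, $M_{12}$ or $M_{24}$, where $N=12$, $12$ or $24$.
\end{theorem}

We now prove Theorem \ref{main}(i). Let $n\ge5$ be odd and $q>(N\cdot N!)^2$. We
saw in the introduction that $D(f)\ge n+1$. If $D(f)>n+1$, then $A\ne G$ for some
$\beta$, by Lemma \ref{regular}. By \eqref{quotient}, $A$ then has a nontrivial
cyclic quotient of odd order. The alternating and symmetric groups, and the
groups in (b) and (c), have no such quotient, because they contain a nonabelian
simple subgroup of index at most $2$. So we are in case (a). As $N$ is even, it
is a power of $2$. This proves the first assertion.

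Suppose next that $N=2^e$ and $p>N$, and that $A\neq G$ for some $\beta$.

\medskip

$\bullet$ Let $N=8$. The groups in (a) are $AGL_3(2)$, $A\Gamma L_1(8)$ and
$AGL_1(8)$, and only the last has a quotient of order $7$. Hence
$G\simeq(\Z/2\Z)^3$ acts regularly, and $\ov\F_q(X)/\ov\F_q(\varphi)$ is Galois
with this group. But $PGL_2(\ov\F_q)$ has no such subgroup when $p$ is odd. So
there is no exceptional $f$.

\medskip

$\bullet$ Let $N\ge16$. We have $G\le AGL_e(2)$. A nontrivial element of this
group fixes at most $N/2$ points, so it has at most $3N/4$ cycles. The map
$\varphi$ is tame, and each branch point contributes at least $N/4$ to the total
$2N-2$ in the Riemann--Hurwitz formula. Hence $\varphi$ has at most $7$ branch
points. In other words, $\disc_XF_t$ has at most $7$ distinct roots.

This is a constructible condition on $(f,g)$, defined over $\Z$ and depending
only on $n$. There are finitely many tame covers of $\PP^1$ of degree $N$ with
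given branch points, and a cover determines $\varphi$ up to $PGL_2$. For $p>N$
the condition therefore defines a set of dimension at most $7+3$, which has
$O_n(q^{10})$ points over $\F_q$. Since $n\ge15$ and $|\cI_n|\gg_n q^n$, the
second assertion follows.

\section{The diameter when $n$ is even or equal to $3$}

In this section we prove parts (ii) and (iii) of Theorem \ref{main}. We may
suppose $q$ large in terms of $n$, so that $D(f)\le n+2$ by Theorem
\ref{threshold}. We shall attach an element $\beta_f$ to almost every $f$, and
show that for most $f$ it is neither a product of $n+1$ factors nor a shorter
product.

\subsection{Construction of $\beta_f$ for even $n$}

Let $n$ be even and $p\ge5$. For distinct points $y_1,\ldots,y_r$, let $M(y)$ be
the skew-symmetric matrix with entries $1/(y_i-y_j)$ for $i\ne j$. This matrix,
and the use we make of it in \eqref{square}, come from the theory of minimal
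spheres with planar ends; see Kusner and Schmitt \cite{KS}.

Let $f=\prod_i(X-\alpha_i)$ be any squarefree polynomial of degree $n$ for which
$M(\alpha_1,\ldots,\alpha_n)$ is invertible. The system
\begin{equation}\label{system}
1+\sum_{j\ne i}\frac{c_j}{\alpha_i-\alpha_j}=0\qquad(1\le i\le n)
\end{equation}
has a unique solution. We put
$$\psi=1+\sum_i\frac{c_i}{X-\alpha_i}=\frac hf,\qquad
\varphi=X-\sum_i\frac{c_i^2}{X-\alpha_i}=\frac gf .$$
The polynomials $h$ and $g$ are monic, of degrees $n$ and $n+1$. By
\eqref{system}, the Laurent series of $\psi$ at each $\alpha_i$ has no constant
term. Hence $\psi^2$ has no residues, and
\begin{equation}\label{square}
\varphi'=\psi^2 .
\end{equation}

\begin{definition}\label{general}
We say that $f$ is general if the following conditions hold:

(a) $M(\alpha_1,\ldots,\alpha_n)$ is invertible and no $c_i$ is zero;

(b) $h$ has $n$ distinct roots, at which $\varphi$ takes $n$ distinct values;

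(c) for each root $x$ of $h$, the matrix $M$ of the other points of the fibre
$\varphi^{-1}(\varphi(x))$ is invertible.
\end{definition}

Under (a) and (b) the zeros of $\varphi'$ have order $2$. As $p\ge5$, each
ramified fibre of $\varphi$ then consists of one triple point and $n-2$ simple
points.

\begin{lemma}\label{generic}
All but $O_n(q^{n-1})$ of the monic polynomials of degree $n$ over $\F_q$ are
general.
\end{lemma}

\begin{proof}
The conditions define an open subscheme, over $\Z[1/6]$, of the space of monic
polynomials. It is therefore enough to find one general polynomial over some
field of characteristic $p$. We argue by induction on the even integer $n$,
starting from $n=0$, where $\psi=1$ and $\varphi=X$.

Let $f_0$ be general of degree $n-2$ over $k=\ov\F_p$, with roots
$\alpha_1,\ldots,\alpha_{n-2}$. We denote the associated objects by
$\psi_0,\varphi_0,h_0,g_0$. Choose $z\in k$ such that $\varphi_0(z)$ is finite
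and is not a critical value, and such that the other $n-2$ points of the fibre
through $z$ have an invertible matrix $M$. This is possible because the last
condition is open and holds at $z=\infty$. Put $w=\psi_0(z)$, which is nonzero.
Over $k[[\eps]]$ we take
$$\alpha_{n-1}=z+\eps,\qquad\alpha_n=z-\eps .$$

In the unknowns $c_1,\ldots,c_{n-2},c_{n-1}/\eps,c_n/\eps$, the system
\eqref{system} has coefficients in $k[[\eps]]$. Modulo $\eps$ it is block
triangular and invertible. So $c_1,\ldots,c_{n-2}$ reduce to the coefficients
attached to $f_0$, and
$$c_{n-1}=2w\eps+O(\eps^2),\qquad c_n=-2w\eps+O(\eps^2).$$
This gives (a). It also shows that $f,g,h$ reduce to $(X-z)^2$ times
$f_0,g_0,h_0$.

Thus $n-2$ roots of $h$ reduce to the roots of $h_0$, and the values of $\varphi$
at them reduce to the critical values of $\varphi_0$. To find the other two roots
we put $X=z+\eps Y$. Then
$$\psi=w\,\frac{Y^2+3}{Y^2-1}+O(\eps),\qquad
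\varphi=\gamma+\eps w^2\Big(Y-\frac{8Y}{Y^2-1}\Big)+O(\eps^2),$$
where $\gamma\equiv\varphi_0(z)$ does not depend on $Y$. The two new roots are at
$Y=\pm\sqrt{-3}+O(\eps)$. The values of $\varphi$ there are
$\gamma\pm3\sqrt{-3}\,w^2\eps+O(\eps^2)$. This gives (b).

If $x$ is a new root, the other points of its fibre reduce to the other points of
the fibre of $\varphi_0$ through $z$, and (c) holds by the choice of $z$. Now let
$x$ reduce to a root $x_0$ of $h_0$. Then $n-4$ of the other points of its fibre
reduce to the simple points of the fibre of $\varphi_0$ through $x_0$. Let $M_0$
be the matrix of these reductions, which is invertible by induction. The two
remaining points $y\ne y'$ reduce to $z$. Expanding the determinant, we see that
$(y-y')^2\det M$ reduces to $\det M_0$. So (c) holds in this case too.
\end{proof}

Let $\cG$ be the set of general $f\in\cI_n$. For $f\in\cG$, the uniqueness of the
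solution of \eqref{system} shows that $g,h\in\F_q[X]$. We put
$$\beta_f=g(\alpha),$$
which is nonzero by (a).

\subsection{Products of $n+1$ factors}

\begin{proposition}\label{even}
Let $n$ be even and $p\ge5$. The number of $f\in\cG$ for which $\beta_f$ is a
product of exactly $n+1$ factors is at most $q^n/(n-2)!$. It is zero if
$q\equiv1\pmod3$.
\end{proposition}

\begin{proof}
Let $F_t=g-tf$ as in Section 3. At a root $x$ of $F_t$, formula \eqref{square}
gives $F_t'(x)=h(x)^2/f(x)$. The product of the $f(x)$ over all the roots is
$\pm\prod_ig(\alpha_i)$, which does not depend on $t$. Hence
\begin{equation}\label{disc}
\disc_XF_t=\kappa\,\rho(t)^2,\qquad\kappa\in\F_q^*,\quad\rho\in\F_q[t].
\end{equation}
The group $A$ contains an $n$-cycle, which is an odd permutation. So $\kappa$ is
not a square in $\F_q$.

Suppose that $F_\lambda$ splits for some $\lambda\in\F_q$. If its roots were
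distinct, its discriminant would be a nonzero square, contrary to \eqref{disc}.
Therefore
$$F_\lambda=(X-x)^3\prod_{j=1}^{n-2}(X-x_j),$$
where $x,x_1,\ldots,x_{n-2}$ are distinct elements of $\F_q$ and
$M(x_1,\ldots,x_{n-2})$ is invertible.

Assume first that $q\equiv1\pmod3$. By Hensel's lemma, $F_t$ factors over
$\F_q((t-\lambda))$ into $n-2$ linear factors and a cubic. The cubic defines a
totally and tamely ramified extension, which is cyclic because $\F_q$ contains
the cube roots of unity. So $\disc_XF_t$ is a square in $\F_q((t-\lambda))$. This
contradicts \eqref{disc}.

In general, we show that at most $q$ polynomials $f$ correspond to a given point
$x$ and a given set $\{x_j\}$. Put $\theta=f/F_\lambda$ and $\eta=h/F_\lambda$.
Since $\theta=1/(\varphi-\lambda)$, we have $\theta'=-\eta^2$. Moreover
$$\eta=\frac{r}{(X-x)^2}+\frac{r'}{X-x}+\sum_{j=1}^{n-2}\frac{r_j}{X-x_j},$$
where the coefficients lie in $\F_q$, and $r$ and the $r_j$ are nonzero. A
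derivative has no residues, so the Laurent series of $\eta$ at each $x_j$ has no
constant term. As $M(x_1,\ldots,x_{n-2})$ is invertible, these conditions
determine the $r_j$ linearly from $(r,r')$. Thus $r'/r\in\F_q$ determines $\eta$
up to a scalar, and the scalar is fixed by the fact that $h$ is monic. Next,
$\theta$ is determined by $\theta'$, because its poles have order at most $3<p$
and $\theta(\infty)=0$. Finally $f=\theta F_\lambda$. The number of possible $f$
is therefore at most $q\cdot\binom q{n-2}\cdot q\le q^n/(n-2)!$.
\end{proof}

\noindent{\bf Remark.} An irreducible polynomial of odd degree over $\F_q$ has a
nonzero square discriminant. By \eqref{disc}, the class $\beta_f$ contains no
prime of degree $n+1$, and it contains at most $n$ prime powers of that degree.
For $\nu=1$ and $m=n+1$ we thus have $S(\beta_f)=O_n(1)$, while $\ov S>q$. So the
exponent in Theorem \ref{sums} cannot be lowered when $m-n=1$.

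\medskip

For $n=3$ we put $\cG=\cI_3$ and $\beta_f=f'(\alpha)^2$. The corresponding
function is
$$\varphi=X+\sum_{i=1}^3\frac{f'(\alpha_i)}{X-\alpha_i}.$$
Up to an affine change of the target, it is the duplication map of the elliptic
curve $y^2=f(x)$.

\begin{proposition}\label{three}
If $n=3$ and $p\ge3$, then $\beta_f$ is not a product of exactly $4$ factors.
\end{proposition}

\begin{proof}
The involution $\iota_i(X)=\alpha_i+f'(\alpha_i)/(X-\alpha_i)$ exchanges
$\alpha_i$ with $\infty$, and it exchanges the other two roots of $f$. So the
three $\iota_i$ and the identity form a group. The function $\varphi$ differs by
a constant from $X+\iota_1+\iota_2+\iota_3$, and is therefore invariant under
this group.

Suppose that $F_\lambda$ splits, and let $x$ be one of its roots. Then
$x'=\iota_1(x)$ is also a root, so $x,x'\in\F_q$ and
$(\alpha_1-x)(\alpha_1-x')=f'(\alpha_1)$. Since $\alpha_1$ has degree $3$, this
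forces $(X-x)(X-x')=f'(X)$. The coefficients of $X^2$ give $1=3$, which is false
for $p\ge3$.
\end{proof}

\subsection{Shorter products, end of the proof of Theorem \ref{main}}

\begin{lemma}\label{short}
In both cases, the proportion of the $f\in\cG$ for which $\beta_f$ is a product
of at most $n$ factors is at most $1/n+O_n(1/q)$.
\end{lemma}

\begin{proof}
Write $\varphi=X+b/f$, so that $\deg b<n$, $\gcd(b,f)=1$ and $\beta_f=b(\alpha)$.
If $\beta_f$ is a product of fewer than $n$ factors, then $b$ is monic. If it is
a product of exactly $n$ factors, then $f+b$ splits.

For $s\in\F_q^*$ put $f_s(X)=s^nf(X/s)$. The map $f\mapsto f_s$ permutes $\cG$.
It multiplies the roots by $s$ and the residues of $\varphi$ at them by $s^2$. So
the polynomial attached to $f_s$ is $b_s(X)=s^{n+1}b(X/s)$, and
$$f_s+b_s=s^n\,(f+sb)(X/s).$$

Fix $f$. There are at most $n+1$ values of $s$ for which $b_s$ is monic. The
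polynomials $f+sb$ are pairwise coprime, so at most $q/n$ of them have $n$
distinct roots in $\F_q$. A multiple root of $f+sb$ is a root of the nonzero
polynomial $f'b-fb'$, so at most $2n-2$ of them have a multiple root. Hence
$\beta_{f_s}$ is a product of at most $n$ factors for at most $q/n+3n$ of the
$q-1$ values of $s$. The lemma follows by averaging over $f\in\cG$.
\end{proof}

We have $|\cI_n|=q^n/n+O(q^{n-1})$. By Lemma \ref{generic}, the set $\cG$ contains
all but a proportion $O_n(1/q)$ of $\cI_n$. For even $n$, Proposition \ref{even}
excludes a proportion at most $n/(n-2)!+O_n(1/q)$, and it excludes nothing if
$q\equiv1\pmod3$. For $n=3$, Proposition \ref{three} excludes nothing. Lemma
\ref{short} excludes a further proportion at most $1/n+O_n(1/q)$. For every
remaining $f$ the element $\beta_f$ needs $n+2$ factors, so $D(f)=n+2$. This
proves parts (ii) and (iii) of Theorem \ref{main}.

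\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des
topos et cohomologie \'etale des sch\'emas} (SGA 4), tome 3, Lecture Notes in
Math. 305, Springer, 1973.

\bibitem{Ch} F. R. K. Chung, Diameters and eigenvalues, \emph{J. Amer. Math.
Soc.} 2 (1989), 187--196.

\bibitem{Co} S. D. Cohen, Polynomial factorisation and an application to regular
directed graphs, \emph{Finite Fields Appl.} 4 (1998), 316--346.

\bibitem{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52
(1980), 137--252.

\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer,
1973.

\bibitem{DL} J. Denef and F. Loeser, Weights of exponential sums, intersection
cohomology, and Newton polyhedra, \emph{Invent. Math.} 106 (1991), 275--294.

\bibitem{Hu} J. Huh, The maximum likelihood degree of a very affine variety,
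\emph{Compos. Math.} 149 (2013), 1245--1266.

\bibitem{Il} L. Illusie, Perversit\'e et variation, \emph{Manuscripta Math.} 112
(2003), 271--295.

\bibitem{Jo} G. A. Jones, Primitive permutation groups containing a cycle,
\emph{Bull. Aust. Math. Soc.} 89 (2014), 159--165.

\bibitem{Ka} N. M. Katz, Factoring polynomials in finite fields: an application
of Lang--Weil to a problem in graph theory, \emph{Math. Ann.} 286 (1990),
625--637.

\bibitem{KR} J. P. Keating and Z. Rudnick, The variance of the number of prime
polynomials in short intervals and in residue classes, \emph{Int. Math. Res.
Not.} (2014), 259--288.

\bibitem{KS} R. Kusner and N. Schmitt, The spinor representation of minimal
surfaces, arXiv:dg-ga/9512003.

\bibitem{LWWZ} M. Lu, D. Wan, L.-P. Wang and X.-D. Zhang, Algebraic Cayley graphs
over finite fields, \emph{Finite Fields Appl.} 28 (2014), 43--56.

\bibitem{Sa} W. Sawin, Square-root cancellation for sums of factorization
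functions over squarefree progressions in $\F_q[t]$, \emph{Acta Math.} 233
(2024), 285--418.

\bibitem{Sh} I. E. Shparlinski, Cayley graphs generated by small degree
polynomials over finite fields, \emph{SIAM J. Discrete Math.} 29 (2015),
376--381.

\bibitem{Sp} T. A. Springer, A purity result for fixed point varieties in flag
manifolds, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 31 (1984), 271--282.

\bibitem{Wa} D. Wan, Generators and irreducible polynomials over finite fields,
\emph{Math. Comp.} 66 (1997), 1195--1212.

\end{thebibliography}

\end{document}
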